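\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Weak uncertainty principle by symmetry]
{Weak uncertainty principle by symmetry on fractals, graphs and
metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the weak uncertainty principle of Okoudjou,
Saloff-Coste and Teplyaev. We bound the mass of a ball of radius $r$ in
terms of the energy, put $r=d(x,y)$, and integrate. One side then
contains the product of variance and energy, and the other is at least
$1/2$ by symmetry. The argument works both for the effective resistance
metric and under a Poincar\'e inequality with reverse volume doubling.
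We also recover the Nash-type and local versions of the principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The weak uncertainty principle says that a normalized function of small
energy must be spread out in space. It was formulated by Okoudjou and
Strichartz \cite{OS} for the Sierpi\'nski gasket and related fractals,
and extended by Okoudjou, Saloff-Coste and Teplyaev \cite{OST} to a large
class of metric measure spaces. In this paper we show that the main
theorem of \cite{OST} follows from one averaging step and an exchange of
two variables.

The model is Heisenberg's inequality on $\R$. For $\|u\|_2=1$ it can be
written as
\[
\iint_{\R\times\R}|x-y|^2|u(x)|^2|u(y)|^2\,dx\,dy
\int_\R|u'(x)|^2\,dx\geq\frac12 ;
\]
see \cite{FS} for background. Now let $(K,d,\mu)$ be a metric measure
space with an energy form $\E$. To a function $u$ with $\|u\|_2=1$ we
attach a probability measure and a variance,
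\[
d\nu=|u|^2\,d\mu,\qquad
\Var_\gamma(u)=\iint_{K\times K}d(x,y)^\gamma\,d\nu(x)\,d\nu(y).
\]
The weak uncertainty principle is the estimate
\begin{equation}\label{wup}
\Var_\gamma(u)\,\E(u,u)\geq C,
\end{equation}
with $C>0$ independent of $u$. The main theorem of \cite{OST} gives
\eqref{wup} with $\gamma=b+1$ when $d$ is the effective resistance metric
and balls of radius $r$ have measure comparable to $r^b$. Its companions
in that paper replace these assumptions by Poincar\'e or Nash-type
inequalities.

The proof in \cite{OST} selects a center and a median radius for $\nu$,
and controls this radius by a tail estimate. It then finds, in an
enlarged ball, one point where $|u|$ is large and another where it is
small. We need none of these selections. If $x,y,z$ are sampled
independently from $\nu$, then $d(z,y)\leq d(x,y)$ with probability at
least $1/2$, because $x$ and $z$ play the same role. Hence the closed ball
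with center $y$ and radius $d(x,y)$ has mass at least $1/2$ on average. On
the other hand, the hypotheses bound this mass at once by $1/4$ plus a
constant times $d(x,y)^\gamma\E(u,u)$. Comparing the two statements gives
\eqref{wup}.

Section~\ref{main} contains the proofs. The main theorem is
Theorem~\ref{res}, which depends only on Lemma~\ref{sym}. The rest of that
section recovers the other nine theorems of \cite{OST}; no result of that
paper is used. Section~\ref{examp} treats the real line, measures that are
not Ahlfors regular, and finitely generated groups.

Bounds for the mass of a small set in terms of the energy are known as
local uncertainty inequalities, and go back to Faris \cite{Fa} and Price
\cite{Pr}. It is well known that they lead to global inequalities if one
splits at a radius and optimizes. Splittings of this kind are used by
Ciatti, Ricci and Sundari \cite{CRS} and Martini \cite{Ma} together with
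semigroup or spectral estimates, and by Dall'Ara and Trevisan \cite{DT}
together with isoperimetry; see also \cite{MM}. Lower bounds for the
variance in terms of norms of the function underlie the elementary
approach of Wigderson and Wigderson \cite{WW} on $\R$. Our estimates for
balls are of a standard type. In particular, comparing $u$ with its mean
over an enlarged ball, as in Theorem~\ref{poin}, is an idea from
\cite{OST}, and a related comparison is used for thick sets in \cite{LS}.
The symmetry observation is folklore in probability. Our contribution is
to combine it with the estimate for balls at the variable radius $d(x,y)$,
which we have not seen done in this context.

\section{Main results}\label{main}

Throughout, $(K,d)$ is a metric space and $B_r(y)$ is the open ball with
center $y$ and radius $r$. The Borel measure $\mu$ is finite on balls, and
positive on every ball over which an average is taken. As the definition
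of the variance requires, $d$ is jointly measurable. We let $\E$ be a
nonnegative symmetric quadratic form on a subspace of $L^2(\mu)$, and write
$\E(u)=\E(u,u)$. The letter $u$ always denotes a function in the domain of
$\E$ with $\|u\|_2=1$, and $d\nu=|u|^2d\mu$.

\begin{lem}\label{sym}
Let $a,A\geq0$ and $\gamma>0$. If $\nu(B_r(y))\leq a+Ar^\gamma$ for all
$y\in K$ and $r>0$, then
\[
\tfrac12\leq a+A\Var_\gamma(u).
\]
\end{lem}

\begin{proof}
Letting $r$ decrease to $d(x,y)$ gives
\[
\nu\{z: d(z,y)\leq d(x,y)\}\leq a+A\,d(x,y)^\gamma .
\]
Integrate against $d\nu(x)\,d\nu(y)$. The left side becomes the
$\nu\otimes\nu\otimes\nu$ measure of the set
$\{(x,y,z):d(z,y)\leq d(x,y)\}$. This is at least $1/2$, since the set and
its image under the exchange of $x$ and $z$ have equal measure and cover
$K^3$.
\end{proof}

Here $0\cdot\infty=0$, so for $a<1/2$ the lemma also shows that $A>0$.

\subsection{Weak uncertainty principle from the effective resistance
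metric}

Let $\E$ be a resistance form \cite{Ki}. Its effective resistance metric is
$d(z,w)=\sup\{\E(f)^{-1}: f(z)=1,\ f(w)=0\}$. Since $\E$ is quadratic and
is unchanged by adding constants, this definition says that
\begin{equation}\label{R}
|u(z)-u(w)|^2\leq d(z,w)\,\E(u)\qquad(z,w\in K).
\end{equation}
The following is \cite[Theorem 1]{OST}.

\begin{thm}\label{res}
Let $d$ be the effective resistance metric of $\E$, and suppose that for
some $b,C_1,C_2>0$,
\begin{equation}\label{ahl}
C_1r^b\leq\mu(B_r(x))\leq C_2r^b\qquad(x\in K,\ r>0).
\end{equation}
Put $\gamma=b+1$ and $\lambda=(8C_2/C_1)^{1/b}$. Then
\[
\Var_\gamma(u)\,\E(u)\geq\frac1{8\lambda C_2}.
\]
\end{thm}

\begin{proof}
By \eqref{R} we have $|u(z)|^2\leq2|u(w)|^2+2d(z,w)\E(u)$. Averaging over
$w\in B_{\lambda r}(z)$ and using $\|u\|_2=1$, we get
\[
|u(z)|^2\leq\frac{2}{C_1(\lambda r)^b}+2\lambda r\,\E(u).
\]
Integrating over $z\in B_r(y)$, a set of measure at most $C_2r^b$, yields
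\begin{equation}\label{ball1}
\nu(B_r(y))\leq\tfrac14+2\lambda C_2\,\E(u)\,r^{\gamma}.
\end{equation}
Lemma~\ref{sym} now gives
$\frac12\leq\frac14+2\lambda C_2\,\E(u)\Var_\gamma(u)$.
\end{proof}

\begin{rem}
(a) The only property of $\E$ used in the proof is \eqref{R}.

\noindent(b) Our constant equals $C_1^{1/b}(8C_2)^{-1-1/b}$. It is
slightly larger than the constant
$\frac1{16}9^{-1/b}C_1^{1/b}C_2^{-1-1/b}$ given in \cite{OST}.
\end{rem}

\subsection{Weak uncertainty principle from Poincar\'e-type inequalities}

Now $d$ is an arbitrary metric, and $\bar u_B$ denotes the mean of $u$ over
a ball $B$. We consider the two inequalities
\begin{align}
\int_{B_r(y)}|u(z)-\bar u_{B_r(y)}|^2\,d\mu(z)
&\leq C_1r^\gamma\E(u),\label{P}\\
\int_{B_r(y)}|u(z)-\bar u_{B_r(z)}|^2\,d\mu(z)
&\leq C_1r^\gamma\E(u).\label{MP}
\end{align}
They are the hypotheses of Theorems 4 and 5 of \cite{OST}, respectively.
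One argument covers both.

\begin{thm}\label{poin}
Let $\gamma,C_1>0$ and $k,C_2>1$. Suppose that one of \eqref{P},
\eqref{MP} holds for all $y\in K$ and $r>0$, and that
\begin{equation}\label{RD}
C_2\,\mu(B_r(y))\leq\mu(B_{kr}(y))\qquad(y\in K,\ r>0).
\end{equation}
Take an integer $n$ with $C_2^n\geq8$ and put $\lambda=k^n+1$. Then
\[
\Var_\gamma(u)\,\E(u)\geq\frac1{8C_1\lambda^\gamma}.
\]
\end{thm}

\begin{proof}
Let $B=B_r(y)$. Let $m(z)$ be the mean of $u$ over $B_{\lambda r}(y)$ if
\eqref{P} holds, and over $B_{\lambda r}(z)$ otherwise. For $z\in B$ both
balls contain $B_{k^nr}(y)$, so they have measure at least $8\mu(B)$. By
Jensen's inequality, $|m|^2\leq1/(8\mu(B))$ on $B$. Hence
\begin{equation}\label{ball2}
\nu(B)\leq2\int_B|m|^2\,d\mu+2\int_{B_{\lambda r}(y)}|u-m|^2\,d\mu
\leq\tfrac14+2C_1\lambda^\gamma\,\E(u)\,r^\gamma ,
\end{equation}
and Lemma~\ref{sym} applies.
\end{proof}

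\subsection{Weak uncertainty principle from Nash-type inequalities}

The next statement combines Theorems 7 and 8 of \cite{OST}. Case (ii) is
again an application of Lemma~\ref{sym}. Case (i) involves the $L^1$ norm,
and there we borrow the device from Hardy's proof of Carlson's inequality
\cite{Ha}.

\begin{thm}\label{nash}
Let $b,\theta,C_1,C_2>0$ and $\gamma=2b/\theta$. Suppose that
$\mu(B_r(x))\leq C_1r^b$ for all $x\in K$ and $r>0$, and that one of the
following holds for all $f$ in the domain of $\E$:
\begin{enumerate}
\item[(i)] $\|f\|_2^{2+4/\theta}\leq C_2\,\E(f)\,\|f\|_1^{4/\theta}$,
where $\theta<2$ and $\E$ is positive definite;
\item[(ii)] $\|f\|_{2+4/\theta}^{2+4/\theta}
\leq C_2\,\E(f)\,\|f\|_2^{4/\theta}$.
\end{enumerate}
Then \eqref{wup} holds with a constant depending only on $\theta,C_1,C_2$.
\end{thm}

\begin{proof}
(i) Put $v=\Var_\gamma(u)$. We have $v>0$ because $\mu$ has no atoms, and
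we may assume $v<\infty$ because $\E(u)>0$. Since $b/\gamma=\theta/2<1$,
for each $y\in K$
\[
\int_K\frac{d\mu(x)}{v+d(x,y)^\gamma}
\leq\int_0^{1/v}\mu(B_{t^{-1/\gamma}}(y))\,dt
\leq\frac{2C_1}{2-\theta}\,v^{\theta/2-1}.
\]
The Cauchy--Schwarz inequality therefore gives
\[
\|u\|_1^2\leq\frac{2C_1}{2-\theta}\,v^{\theta/2-1}
\int_K\bigl(v+d(x,y)^\gamma\bigr)\,d\nu(x).
\]
Integrating against $d\nu(y)$ we get
$\|u\|_1^2\leq\frac{4C_1}{2-\theta}v^{\theta/2}$. By (i),
$1\leq C_2\bigl(\frac{4C_1}{2-\theta}\bigr)^{2/\theta}v\,\E(u)$.

(ii) Let $p=1+2/\theta$ and $B=B_r(y)$. We have
$t\leq\frac14+4^{p-1}t^p$ for $t\geq0$, and H\"older's inequality gives
$\nu(B)^p\leq\mu(B)^{p-1}\|u\|_{2p}^{2p}$. Thus
\[
\nu(B)\leq\tfrac14+(4C_1)^{2/\theta}C_2\,\E(u)\,r^\gamma ,
\]
and Lemma~\ref{sym} applies.
\end{proof}

\subsection{Local and large scale versions}

On bounded spaces the hypotheses can hold only for small radii, and on
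graphs only for large ones. Part (a) below contains Theorems 2 and 6 of
\cite{OST}, and part (b) contains Theorem 3 of that paper.

\begin{thm}\label{loc}
Let $C_0>0$, and consider the setting of Theorem~\ref{res} or of
Theorem~\ref{poin}.
\begin{enumerate}
\item[(a)] If the hypotheses involving $r$ are assumed only for $0<r<C_0$,
then $\Var_\gamma(u)\,(\E(u)+1)\geq C$.
\item[(b)] If they are assumed only for $r>C_0$, then
$(\Var_\gamma(u)+1)\,\E(u)\geq C$.
\end{enumerate}
In both cases $C>0$ is independent of $u$.
\end{thm}

\begin{proof}
Both \eqref{ball1} and \eqref{ball2} have the form
$\nu(B_r(y))\leq\frac14+M\E(u)r^\gamma$ with $M$ independent of $u$, and
their proofs use the hypotheses only at radii in $[r,\lambda r]$.

(a) The estimate is valid for $r<r_0=C_0/\lambda$, while
$\nu(B_r(y))\leq1\leq(r/r_0)^\gamma$ for $r\geq r_0$. Apply
Lemma~\ref{sym} with $a=\frac14$ and $A=M\E(u)+r_0^{-\gamma}$.

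(b) Use the estimate at the radius $\max(r,2C_0)$, and apply
Lemma~\ref{sym} with $a=\frac14+M\E(u)(2C_0)^\gamma$ and $A=M\E(u)$.
\end{proof}

\begin{rem}
The two remaining results, Theorems 9 and 10 of \cite{OST}, are
Theorem~\ref{nash} for the form $\E(f)+\|f\|_2^2$.
\end{rem}

\section{Applications and examples}\label{examp}

Since our hypotheses are those of \cite{OST}, the fractals and fractal
graphs treated in \cite[Section 3]{OST} need no new discussion. We add
three short examples.

\subsection{The real line}
For Lebesgue measure and $\E(u)=\int|u'|^2dx$, the effective resistance
metric is $|x-y|$, and \eqref{ahl} holds with $b=1$ and $C_1=C_2=2$.
Theorem~\ref{res} gives Heisenberg's inequality with the constant $1/128$
in place of the optimal $1/2$.

\subsection{Measures that are not Ahlfors regular}
The proof of Lemma~\ref{sym} does not require the bound to be a power of
$r$, or to be uniform in $y$. Suppose that \eqref{R} holds and that, for
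some $\lambda>1$, we have $\mu(B_{\lambda r}(y))\geq8\mu(B_r(y))$ for all
$y$ and $r$. Average the inequality
$|u(z)|^2\leq2|u(w)|^2+2d(z,w)\E(u)$ over $w\in B_{\lambda r}(y)$, and
integrate over $z\in B_r(y)$. This gives
\[
\nu(B_r(y))\leq\tfrac14+2(\lambda+1)\,r\,\mu(B_r(y))\,\E(u).
\]
Let $r$ decrease to $d(x,y)$ and integrate as in Lemma~\ref{sym}. With
$V(x,y)=\mu\{z:d(z,y)\leq d(x,y)\}$ we obtain
\[
\E(u)\iint_{K\times K}d(x,y)\,V(x,y)\,d\nu(x)\,d\nu(y)
\geq\frac1{8(\lambda+1)}.
\]
For instance, take $K=\R$, $\E(u)=\int|u'|^2dx$ and $d\mu=e^{|x|}dx$. This
measure is not doubling. Its density is convex, so $\mu(B_r(y))/r$ is
nondecreasing in $r$ and we may take $\lambda=8$.

\subsection{Groups}
Let $G$ be an infinite group with a finite symmetric generating set $S$.
Equip it with the counting measure, the word metric $d(x,y)=|x^{-1}y|$,
and the form
\[
\E(u)=\frac1{2|S|}\sum_{x\in G}\sum_{s\in S}|u(xs)-u(x)|^2 .
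\]
As in \cite{CS}, writing $g$ as a product of $|g|$ generators gives
$\|u(\cdot\,g)-u\|_2^2\leq2|S|\,|g|^2\E(u)$. Averaging over $|g|<r$ proves
\eqref{MP} with $\gamma=2$ and $C_1=2|S|$. For $r>1$ choose $g$ with
$|g|=\lceil2r\rceil$. The balls $B_r(y)$ and $B_r(yg)$ are disjoint, have
the same size, and lie in $B_{4r}(y)$. Thus \eqref{RD} holds for $r>1$ with
$k=4$ and $C_2=2$, and Theorem~\ref{loc}(b) yields
\[
(\Var_2(u)+1)\,\E(u)\geq C .
\]
The added $1$ is necessary, since a function supported at one point has
variance zero. The application to finitely generated groups in
\cite[Section 3.5]{OST} should be read in this form. More general
inequalities on groups are proved in \cite{DT}.

\begin{thebibliography}{99}

\bibitem{CRS} P.~Ciatti, F.~Ricci and M.~Sundari,
\emph{Heisenberg--Pauli--Weyl uncertainty inequalities and polynomial
volume growth}, Adv. Math. \textbf{215} (2007), 616--625.

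\bibitem{CS} T.~Coulhon and L.~Saloff-Coste,
\emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es},
Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem{DT} G.~M.~Dall'Ara and D.~Trevisan,
\emph{Uncertainty inequalities on groups and homogeneous spaces via
isoperimetric inequalities}, arXiv:1308.1069.

\bibitem{Fa} W.~G.~Faris,
\emph{Inequalities and uncertainty principles},
J. Math. Phys. \textbf{19} (1978), 461--466.

\bibitem{FS} G.~B.~Folland and A.~Sitaram,
\emph{The uncertainty principle: a mathematical survey},
J. Fourier Anal. Appl. \textbf{3} (1997), 207--238.

\bibitem{Ha} G.~H.~Hardy,
\emph{A note on two inequalities},
J. London Math. Soc. \textbf{11} (1936), 167--170.

\bibitem{Ki} J.~Kigami,
\emph{Harmonic analysis for resistance forms},
J. Funct. Anal. \textbf{204} (2003), 399--444.

\bibitem{LS} D.~Lenz and P.~Stollmann,
\emph{A new uncertainty principle at low energies}, arXiv:2609.10711.

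\bibitem{MM} J.~Mart\'in and M.~Milman,
\emph{Isoperimetric weights and generalized uncertainty inequalities in
metric measure spaces}, J. Funct. Anal. \textbf{270} (2016), 3307--3343.

\bibitem{Ma} A.~Martini,
\emph{Generalized uncertainty inequalities},
Math. Z. \textbf{265} (2010), 831--848.

\bibitem{OST} K.~A.~Okoudjou, L.~Saloff-Coste and A.~Teplyaev,
\emph{Weak uncertainty principle for fractals, graphs and metric measure
spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3857--3873.
Theorem and section numbers refer to arXiv:math/0701207.

\bibitem{OS} K.~A.~Okoudjou and R.~S.~Strichartz,
\emph{Weak uncertainty principles on fractals},
J. Fourier Anal. Appl. \textbf{11} (2005), 315--331.

\bibitem{Pr} J.~F.~Price,
\emph{Inequalities and local uncertainty principles},
J. Math. Phys. \textbf{24} (1983), 1711--1714.

\bibitem{WW} A.~Wigderson and Y.~Wigderson,
\emph{The uncertainty principle: variations on a theme},
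Bull. Amer. Math. Soc. \textbf{58} (2021), 225--261.

\end{thebibliography}

\end{document}
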